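# Short proofs of the Fu–Lin–Wang equidistributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Lin and Wang proved that descents, double descents and the initial ascending run have the same joint distribution on separable permutations and on $(2413,4213)$-avoiding permutations. Their proof ends with a computer algebra verification, and they asked for a bijection. We give a short proof by hand of a stronger statement, which records the lengths of all ascending runs, and we extract a bijection from it. We also give a short proof of their symmetry theorems for the initial ascending run and the number of components.

## 1. Introduction

All permutations are nonempty, and $\mathfrak S_n(P)$ is the set of permutations of $[n]$ that avoid every pattern in $P$. For $\pi\in\mathfrak S_n$ we use the following statistics.

- $\mathrm{des}(\pi)$ is the number of $i<n$ with $\pi_i>\pi_{i+1}$, and $\mathrm{DESB}(\pi)$ is the set of the corresponding values $\pi_{i+1}$.
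- $\mathrm{dd}(\pi)$ is the number of $i\in[n]$ with $\pi_{i-1}>\pi_i>\pi_{i+1}$, where $\pi_0=\pi_{n+1}=0$.
- $\mathrm{iar}(\pi)$ is the length of the first *run*, a run being a maximal increasing factor.
- $\mathrm{comp}(\pi)$ is the number of $i\in[n]$ with $\{\pi_1,\dots,\pi_i\}=[i]$.
- $\mathrm{LMAX}(\pi)$ and $\mathrm{LMIN}(\pi)$ are the sets of values of the left-to-right maxima and minima.

The paper [3] announces three main results. The one with the hardest proof there is the following refined Wilf-equivalence.

**Theorem A** ([3, Theorem 1.5]). *For $n\ge1$,*
$$\sum_{\pi\in\mathfrak S_n(2413,3142)}t^{\mathrm{des}(\pi)}x^{\mathrm{dd}(\pi)}y^{\mathrm{iar}(\pi)}=\sum_{\pi\in\mathfrak S_n(2413,4213)}t^{\mathrm{des}(\pi)}x^{\mathrm{dd}(\pi)}y^{\mathrm{iar}(\pi)}.$$

The other two are contained in the next statement. Its last part is given in the stronger form proved in [4].

**Theorem B** ([3, Theorems 1.1 and 1.3], [4]). *Each of the following sets has an involution that exchanges $\mathrm{iar}$ and $\mathrm{comp}$ and preserves the listed statistics:*

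1. *$\mathfrak S_n(321)$, preserving $\mathrm{LMAX}$;*
2. *$\mathfrak S_n(312)$, preserving $\mathrm{LMAX}$ and $\mathrm{DESB}$;*
3. *$\mathfrak S_n(132)$, preserving $\mathrm{LMAX}$ and $\mathrm{LMIN}$;*
4. *$\mathfrak S_n(2413,3142)$, preserving $\mathrm{LMAX}$, $\mathrm{LMIN}$ and $\mathrm{DESB}$.*

### Previous proofs

Lin and Kim [6] proved the case $x=y=1$ of Theorem A. D. Wang [10] proved an equivalent form of the case $y=1$, using Stankova's block decomposition [9].

The only proof of the full theorem that I know is the one in [3]. On one side it uses the Lin–Kim bijection with $021$-avoiding inversion sequences and a decomposition of two-coloured inversion sequences. On the other it uses five functional equations, three of them imported from [10]. The two sides are then compared with Maple. Both [3] and [10] ask for a bijection, and [3] asks whether further statistics can be added.

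Theorem B(1) is equivalent to a theorem of Rubey [7]. In [3], parts (1)–(3) are proved by iterating maps that lower $\mathrm{iar}$ by one and raise $\mathrm{comp}$ by one. Part (4) is proved in the separate paper [4], by iterating a two-stage transformation of labelled binary trees.

### What is new

If a word $\pi$ with distinct entries has runs of lengths $r_0,r_1,\dots,r_d$ from left to right, define its *weight* to be
$$w(\pi)=y^{r_0}x_{r_1}\cdots x_{r_d}.$$
We work with formal power series graded by $\deg y=1$ and $\deg x_j=j$, so that the degree of $w(\pi)$ is the length $|\pi|$. For a series $X$ divisible by $y$, let $L(X)$ be obtained by replacing the power $y^j$ in each monomial by $x_j$.

Let $\mathcal S$ be the class of separable, that is $(2413,3142)$-avoiding, permutations. Let $\mathcal T$ be the class of $(2413,4213)$-avoiding permutations.

**Theorem 1.** *The series $\sum_{\pi\in\mathcal S}w(\pi)$ and $\sum_{\pi\in\mathcal T}w(\pi)$ both satisfy*
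$$X=y+yX+X\cdot L(y+yX+X^2).\tag{1}$$
*Hence they are equal.*

The last assertion follows from (1) because the degree $n$ part of its right side involves only parts of $X$ of degree less than $n$.

Theorem 1 implies Theorem A. Indeed, $\mathrm{iar}=r_0$, $\mathrm{des}=d$, and $\mathrm{dd}$ is the number of $j\ge1$ with $r_j=1$. So it suffices to take the degree $n$ part and put $x_1=tx$ and $x_j=t$ for $j\ge2$.

Section 2 proves Theorem 1, using one decomposition of each class and one comparison of two linear equations. Section 3 turns the proof into a weight-preserving bijection. To my knowledge both the refinement and the bijection are new.

Section 4, which does not depend on Theorem 1, proves Theorem B. Its new point is that parts (1), (2) and (4) are the same statement about weakly increasing sequences, and that a single greedy scan proves this statement.

### Conventions

A *copy* of $\alpha$ is a word whose entries are in the same relative order as those of $\alpha$. The *direct sum* $\alpha\oplus\beta$ is the permutation consisting of a copy of $\alpha$ followed by a copy of $\beta$ on larger values. The *skew sum* $\alpha\ominus\beta$ is the same with the copy of $\beta$ on smaller values.

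No permutation is both a direct sum and a skew sum. Every $\pi$ is uniquely a direct sum of $\mathrm{comp}(\pi)$ *components* that are not themselves direct sums. The analogous unique factorization holds for skew sums.

The only outside result used to prove Theorems 1, A and B is the standard description of separable permutations [1]: $\mathcal S$ is closed under $\oplus$ and $\ominus$, and each member other than $1$ is a direct or skew sum of two members.

## 2. Proof of Theorem 1

We repeatedly use the following immediate rule. If a word $uv$ has a descent between $u$ and $v$, then
$$w(uv)=w(u)\,L(w(v)).\tag{2}$$

### 2.1. The class $\mathcal S$

Define
$$[\alpha,\mu,\nu]=\begin{cases}(\alpha\ominus\mu)\oplus\nu&\text{if $\mu$ is a direct sum,}\\ \alpha\ominus(\mu\oplus\nu)&\text{otherwise.}\end{cases}$$
In both cases this is a copy of $\alpha$, then a descent, then a copy of $\mu\oplus\nu$.

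**Lemma 2.** *As $\alpha,\mu,\nu$ range over $\mathcal S$, the list*
$$1,\qquad 1\oplus\alpha,\qquad \alpha\ominus1,\qquad(\alpha\ominus1)\oplus\nu,\qquad[\alpha,\mu,\nu]$$
*runs through $\mathcal S$ without repetition.*

*Proof.* The first two forms give the members with $\pi_1=1$. If $\pi_1>1$, the first component of $\pi$ is a skew sum. It is uniquely $\alpha\ominus\beta$ with $\beta$ not a skew sum, which means that $\beta$ is $1$ or a direct sum. So the members with $\pi_1>1$ are listed once each by $\alpha\ominus\beta$ and $(\alpha\ominus\beta)\oplus\nu$, for such $\beta$.

The case $\beta=1$ gives the third and fourth forms. Now let $\beta$ be a direct sum. The permutations $(\alpha\ominus\beta)\oplus\nu$ are the $[\alpha,\mu,\nu]$ in which $\mu$ is a direct sum. The permutations $\alpha\ominus\beta$ are the remaining $[\alpha,\mu,\nu]$, since $\beta$ is uniquely $\mu\oplus\nu$ with $\mu$ not a direct sum. ∎

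Let $\mu^*$ be the reverse-complement of $\mu$. The map $\mu\mapsto\mu^*$ is an involution on $\mathcal S$ that reverses the sequence of run lengths. In $\mu^*\oplus\nu$ the last run of $\mu^*$ merges with the first run of $\nu$, so
$$L(w(\mu^*\oplus\nu))=L(w(\mu)w(\nu)).$$
Write the fifth form in Lemma 2 as $[\alpha,\mu^*,\nu]$. By (2), the five forms then have weights
$$y,\quad y\,w(\alpha),\quad w(\alpha)L(y),\quad w(\alpha)L\big(y\,w(\nu)\big),\quad w(\alpha)L\big(w(\mu)w(\nu)\big).\tag{3}$$
Summing gives (1) for $\mathcal S$.

### 2.2. The class $\mathcal T$

We split at the entry $1$. Wang [10] uses an analogous splitting, at the maximum, for $(3412,3421)$-avoiding permutations.

Let $\alpha\circ\gamma$ be the permutation $u\,1\,v$ in which $u$ is a copy of $\alpha$ on an interval of values and $u_1v$ is a copy of $\gamma$. In other words, expand the first entry of $\gamma$ into a copy of $\alpha$ and insert a new minimum just after it. For example, $21\circ231=43152$.

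**Lemma 3.** *As $\alpha,\gamma$ range over $\mathcal T$, the list $1,\ 1\oplus\alpha,\ \alpha\circ\gamma$ runs through $\mathcal T$ without repetition.*

*Proof.* An occurrence of $2413$ or $4213$ is a subsequence $pqrs$ in which $r$ is smallest and $s$ lies between $p$ and $q$ in value. An initial entry $1$ belongs to no occurrence, so the first two forms give the members with $\pi_1=1$.

Let $\pi=u1v\in\mathcal T$ with $u$ nonempty. Taking $r=1$ shows that no entry of $v$ lies between two entries of $u$ in value. Thus $u$ occupies an interval of values, and $\pi=\alpha\circ\gamma$ for unique $\alpha$ and $\gamma$. Both are patterns of $\pi$, so both lie in $\mathcal T$.

Conversely, let $\alpha,\gamma\in\mathcal T$, and suppose that $pqrs$ is an occurrence in $\alpha\circ\gamma=u1v$. Neither $p$ nor $q$ is $1$. If $q$ is in $u$, then so is $p$, and so is $s$ because $u$ occupies an interval. This gives an occurrence in $\alpha$. Otherwise $q,r,s$ are in $v$, which gives an occurrence in $\gamma$. Both cases are impossible. ∎

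Let $\bar w(\gamma)$ be the weight of $\gamma$ after its first entry is replaced by $0$. In $\alpha\circ\gamma=u1v$, the word $1v$ has weight $\bar w(\gamma)$. With (2), this gives the following table.

| $\pi$ | $w(\pi)$ | $\bar w(\pi)$ |
|---|---|---|
| $1$ | $y$ | $y$ |
| $1\oplus\alpha$ | $y\,w(\alpha)$ | $y\,w(\alpha)$ |
| $1\circ\gamma$ | $y\,L(\bar w(\gamma))$ | $y\,\bar w(\gamma)$ |
| $\alpha\circ\gamma$ with $\alpha\ne1$ | $w(\alpha)L(\bar w(\gamma))$ | $\bar w(\alpha)L(\bar w(\gamma))$ |

Put $G=\sum_{\pi\in\mathcal T}w(\pi)$ and $V=\sum_{\pi\in\mathcal T}\bar w(\pi)$. Summing the two columns gives
$$G=y+yG+G\,L(V),\qquad V=y+yG+yV+(V-y)L(V).\tag{4}$$
In terms of the invertible series $D=1-y-L(V)$, these equations read
$$GD=y,\qquad (V-y)D=y(y+G).$$
Hence $V-y=G(y+G)$. Substituting $V=y+yG+G^2$ in the first equation of (4) gives (1) for $\mathcal T$.

This proves Theorem 1, and with it Theorem A. ∎

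## 3. The bijection

The only step above that is not yet a bijection is the identity $V-y=G(y+G)$. Call the permutations $21$ and $1\oplus\mu$, for $\mu\in\mathcal T$, *seeds*. For a seed $\sigma$ and $\nu\in\mathcal T$, use Lemma 3 to define $\sigma\star\nu\in\mathcal T$ recursively:
$$\sigma\star1=\sigma,\qquad \sigma\star(1\oplus\nu)=1\circ(\sigma\star\nu),\qquad \sigma\star(\nu\circ\delta)=(\sigma\star\nu)\circ\delta.$$

Since $21=1\circ1$, Lemma 3 shows that each member of $\mathcal T\setminus\{1\}$ has exactly one of three forms: a seed, $1\circ\gamma$ with $\gamma\ne1$, or $\gamma\circ\delta$ with $\gamma\ne1$. These match the three rules. By induction on length, each member of $\mathcal T\setminus\{1\}$ is therefore $\sigma\star\nu$ for exactly one pair $(\sigma,\nu)$.

Moreover,
$$\bar w(\sigma\star\nu)=\bar w(\sigma)\,w(\nu)/y.$$
This is clear for $\nu=1$. By the table, the second rule multiplies both sides by $y$, and the third multiplies both sides by $L(\bar w(\delta))$.

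It follows that, as $\alpha,\mu,\nu$ range over $\mathcal T$, the list
$$1,\qquad1\oplus\alpha,\qquad\alpha\circ1,\qquad\alpha\circ(21\star\nu),\qquad\alpha\circ\big((1\oplus\mu)\star\nu\big)$$
runs through $\mathcal T$ without repetition and has exactly the weights (3). Matching it with Lemma 2 gives the following, by induction on length.

**Theorem 4.** *The rules*
$$\begin{aligned}
1'&=1, &(1\oplus\alpha)'&=1\oplus\alpha',\\
(\alpha\ominus1)'&=\alpha'\circ1, &\big((\alpha\ominus1)\oplus\nu\big)'&=\alpha'\circ(21\star\nu'),\\
[\alpha,\mu^*,\nu]'&=\alpha'\circ\big((1\oplus\mu')\star\nu'\big)
\end{aligned}$$
*define a bijection $\pi\mapsto\pi'$ from $\mathfrak S_n(2413,3142)$ to $\mathfrak S_n(2413,4213)$. It preserves the length of the first run and the multiset of lengths of the other runs. In particular it preserves $\mathrm{des}$, $\mathrm{dd}$ and $\mathrm{iar}$.*

For example, $4213=[1,21,1]$ is sent to $1\circ132=2143$. The run lengths are $(1,1,2)$ and $(1,2,1)$ respectively.

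## 4. Proof of Theorem B

### 4.1. Weakly increasing sequences

Fix integers $0\le b_1\le\dots\le b_m$. Let $H(b_1,\dots,b_m)$ be the set of integer sequences $0\le h_1\le\dots\le h_m$ with $h_i\le b_i$ for all $i$. Call the entry $h_i$ a *contact* if $h_i=b_i$.

**Lemma 5.** *There is an involution on $H(b_1,\dots,b_m)$ that exchanges the number of zeros and the number of contacts.*

This is a special case of a theorem of Elizalde and Rubey [2], and the idea of keeping the remaining entries fixed is theirs. In this case no iteration is needed.

*Proof.* An entry with $b_i=0$ is always both a zero and a contact. We may therefore discard these positions and assume that every $b_i$ is positive.

Deleting the zeros and contacts of $h$ leaves its *core* $0<g_1\le\dots\le g_r$. Since $g_j$ stood at a position at most $m-r+j$,
$$g_j<b_{m-r+j}\qquad(1\le j\le r).\tag{5}$$
We claim that for each $p$ with $0\le p\le m-r$, exactly one member of $H(b_1,\dots,b_m)$ has core $g$ and $p$ zeros.

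Such a sequence begins with $p$ zeros. At each later position $i$, let $g_j$ be the first term of the core not yet placed, where $g_{r+1}=\infty$. The entry must be either the core term $g_j$ or the contact $b_i$.

- If $g_j<b_i$, we must place $g_j$, since it could not come after $b_i$.
- If $g_j\ge b_i$, we must place the contact $b_i$.

This proves uniqueness. The entries $\min(g_j,b_i)$ produced by this rule are positive, weakly increasing and at most $b_i$. By (5) and induction on $j$, the term $g_j$ is placed at a position at most $m-r+j$. So the whole core is placed, which proves the claim.

The sequence has $m-r-p$ contacts. The involution keeps the core and replaces $p$ by $m-r-p$. ∎

For example, with $b=(1,2,2,4,4)$ it exchanges $(0,0,1,3,4)$ and $(0,1,2,3,4)$, which both have core $(1,3)$.

### 4.2. Parts (1), (2) and (4)

A *frame* is a partition of $[n]$ into intervals, each declared to be a *leader* or a *block*. A leader is a single number, and $n$ must be a leader. Each block has its elements written in a fixed order.

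Let $s_1<\dots<s_k$ be the leaders, and let $b_i$ be the number of blocks below $s_i$. A *schedule* is a sequence $h\in H(b_1,\dots,b_{k-1})$, extended by $h_k=b_k$.

A frame and a schedule produce a permutation $\pi$ as follows. Go through the intervals in increasing order, putting each block on a stack. On reaching the leader $s_i$, write it down. Then take blocks off the stack and write them down until $h_i$ blocks have been written in total. We also allow a queue in place of the stack.

In either version, a leader exceeds everything written before it, and a block entry is smaller than the last leader written. So $\mathrm{LMAX}(\pi)$ is the set of leaders.

The first run of $\pi$ consists of the leaders written before any block. A prefix whose last leader is $s_i$ forms an initial interval of values exactly when it contains all $b_i$ blocks below $s_i$ in full. There is one such prefix if $h_i=b_i$, and none otherwise. Hence
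$$\mathrm{iar}(\pi)=1+\#\{i<k:h_i=0\},\qquad \mathrm{comp}(\pi)=1+\#\{i<k:h_i=b_i\}.\tag{6}$$

In the stack version, $\mathrm{DESB}(\pi)$ and $\mathrm{LMIN}(\pi)$ also depend only on the frame:

- Each block is written directly after a larger leader or a higher block. So the descent bottoms are the first entries of the blocks together with the descent bottoms inside the blocks.
- We have $\pi_1=s_1$, and the blocks below $s_1$ are always written from highest to lowest. This determines the left-to-right minima.

**Lemma 6.** *The construction is a bijection from pairs (frame, schedule) onto:*

- *(a) $\mathfrak S_n(321)$, if we use a queue and all blocks are singletons;*
- *(b) $\mathfrak S_n(312)$, if we use a stack and all blocks are singletons;*
- *(c) $\mathfrak S_n(2413,3142)$, if we use a stack and the blocks are copies of separable permutations that are not skew sums.*

Parts (a) and (b) are classical encodings [5, 8], equivalent to the admissible words of [3].

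*Proof.* (a) A permutation avoids $321$ exactly when the entries other than its left-to-right maxima are increasing. Every queue output has this property. Conversely, given such a permutation, the leaders must be its left-to-right maxima, and $h_i$ must be the number of non-leaders before $s_{i+1}$. These non-leaders are smaller than $s_i$, so $h_i\le b_i$. This pair produces the permutation.

(b), (c) Let $\mathcal B$ be the set of allowed block patterns. Both classes have the following recursive description: a permutation is in the class exactly when each of its components is either $1$ or $\alpha\ominus\beta$, with $\alpha$ in the class and $\beta\in\mathcal B$. Here $\alpha$ and $\beta$ are unique.

For separable permutations, $\beta$ is the last skew component. In a $312$-avoiding permutation, the entries before the minimum are smaller than those after it, so each component ends with its own minimum. Conversely, $\oplus$ and $\alpha\mapsto\alpha\ominus1$ preserve $312$-avoidance.

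The pairs decompose in the same way. Call a pair *prime* if $h_i<b_i$ for all $i<k$. When $h_i=b_i$ the stack has been emptied. Cutting at these places writes any pair uniquely as a sequence of prime pairs, and its output is the direct sum of their outputs.

In a prime pair with $n>1$ we have $b_1>0$. So the lowest interval is a block, a copy of some $\beta\in\mathcal B$, and it is written last. Deleting it lowers every $b_i$ by one and leaves an arbitrary smaller pair. If that pair has output $\alpha$, the prime pair has output $\alpha\ominus\beta$. Induction on $n$ completes the proof. ∎

Now keep the frame fixed and apply Lemma 5 to the schedule. By Lemma 6 this defines an involution on each of the three classes. By (6) it exchanges $\mathrm{iar}$ and $\mathrm{comp}$, and it preserves every statistic that depends only on the frame. This proves parts (1), (2) and (4). As in [4], the involution in (4) restricts to the one in (2).

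### 4.3. Part (3)

Here we use the map of [3], with all its iterations carried out at once. The identity permutation is left fixed. Let $\pi$ be any other member of $\mathfrak S_n(132)$, and put $m=\pi_1$.

The entries $m,m+1,\dots,n$ appear in increasing order, so $m>1$ and these entries are exactly the left-to-right maxima. Replace each of them by $\bullet$. This gives a word
$$\bullet^{\,p}\;u\;\bullet^{\,q-1}\qquad(p,q\ge1),$$
in which $u$ begins and ends with a number. Clearly $\mathrm{iar}(\pi)=p$. The first component contains $m$, and hence all smaller entries, so it ends where $u$ ends. Thus $\mathrm{comp}(\pi)=q$.

Replace the word by $\bullet^{\,q}\,u\,\bullet^{\,p-1}$, and fill the bullets with $m,\dots,n$ in increasing order. This exchanges $p$ and $q$ and preserves $\mathrm{LMAX}$ and $\mathrm{LMIN}$.

The new permutation avoids $132$. Indeed, the last entry of an occurrence is not a left-to-right maximum, so both it and the first entry are less than $m$. The occurrence would therefore lie inside the factor corresponding to $u$, whose relative order has not changed. So the map is an involution on $\mathfrak S_n(132)$, and Theorem B is proved. ∎
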